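\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tM}{\widetilde{M}}

\title{Smoothing Convolution Regularizations\\ along Singular Discontinuity Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzzi, Panazzolo and da Silva proved that the convolution of a piecewise smooth vector field with a compactly supported mollifier becomes smooth after finitely many blowings-up, provided the discontinuity locus has normal crossings. We treat the zero set of an arbitrary real analytic function, and all rapidly decreasing kernels. One sequence of blowings-up, depending only on the locus, gives every regularized field a power--logarithm form in which the logarithms have degree at most $n-2$. The field then becomes $C^\infty$ after a ramification when $n=2$, and after a logarithmic blowing-up in any dimension. The bound $n-2$ is optimal, and the last step cannot be omitted. For normal crossings no such step is needed, which proves the statement those authors expected for rapidly decreasing kernels and for the heat equation.
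\end{abstract}

\section{Introduction}

Let $M\subset\R^n$ be a connected open set and let $\Sigma\subset M$ be a closed set of measure zero, the \emph{discontinuity locus}. A function or vector field on $M\setminus\Sigma$ is \emph{piecewise smooth} if on each connected component of $M\setminus\Sigma$ it agrees with a smooth one defined on all of $M$. We denote the corresponding spaces by $C^\infty(M,\Sigma)$ and $\mathfrak X^\infty(M,\Sigma)$. The typical example is
\[
X=\one_{\{P>0\}}X_++\one_{\{P<0\}}X_-,\qquad \Sigma=\{P=0\}.
\]

One can define the dynamics of $X$ near $\Sigma$ by a convention, as Filippov did \cite{F}, or through a family of smooth approximations, as Sotomayor and Teixeira did \cite{ST}. Buzzi, Panazzolo and da Silva \cite{BPS} study the family $X^\reg$ obtained by replacing each component $f$ of $X$ with
\begin{equation}\label{eq-reg}
f^\reg(x,\eps)=m_\eps*f(x)=\int_{\R^n}f(x-\eps t)\,m(t)\,dt,\qquad m_\eps(x)=\eps^{-n}m(x/\eps).
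\end{equation}
This is a vector field on $M\times(\R_{\ge0},0)$, singular along $\Sigma\times\{0\}$. Their Smoothing Theorem says that finitely many blowings-up, depending only on $(M,\Sigma)$, and a rescaling of time turn $X^\reg$ into a smooth vector field on a manifold with corners. It has two hypotheses: $\Sigma$ has normal crossings, and $m$ has compact support.

The purpose of this paper is to determine what holds without them. From now on a \emph{kernel} is any function $m$ in the Schwartz space $\mathcal S(\R^n)$. The normalization $\int m=1$ is needed only to have $X^\reg\to X$ as $\eps\to0$. Note that resolving the singularities of $\Sigma$ does not reduce the problem to \cite{BPS}, because convolution does not commute with blowing-up.

We need some terminology. Let $\Phi:\tN\to N=U\times(\R_{\ge0},0)$, with $U\subset M$ open, be a finite sequence of (spherical) blowings-up with centers in the boundary. The boundary of $\tN$ consists of the strict transform $\tM$ of $\{\eps=0\}$ and of the \emph{exceptional faces}. A \emph{time factor} is a product $\mu$ of nonnegative integer powers of defining functions of the exceptional faces. We use local coordinates $(r,z)$ in which the exceptional faces are $r_1=0,\dots,r_e=0$. A function has \emph{type} $(q,\ell)$ if near each point of $\tN$ it can be written as
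\[
\sum_{\kappa\in\{0,\dots,\ell\}^e}\phi_\kappa\bigl(r_1^{1/q},\dots,r_e^{1/q},z\bigr)\,(\log r_1)^{\kappa_1}\cdots(\log r_e)^{\kappa_e},
\]
where $\phi_\kappa$ is smooth and vanishes on $\{r_i=0\}$ whenever $\kappa_i>0$. Such a function is continuous, and type $(1,0)$ means smooth. The \emph{ramification} $\tN_{1/k}$ and the \emph{logarithmic blowing-up} $\tN_{\log}$ (see \cite{HMM}) are the topological space $\tN$, with each coordinate $r_i$ replaced by $r_i^{1/k}$ and by $1/\log(1/r_i)$ respectively. Neither operation changes anything away from the exceptional faces.

\begin{Main}[Smoothing for singular loci]\label{thmA}
Let $n\ge2$, let $\Sigma$ be the zero set of a real analytic function $P\not\equiv0$ on $M$, and let $U\Subset M$ be open. There exist a finite sequence of blowings-up $\Phi:\tN\to U\times(\R_{\ge0},0)$ with centers lying over $\Sigma\times\{0\}$, an integer $q\ge1$ and a time factor $\mu$ with the following property. For every $X\in\mathfrak X^\infty(M,\Sigma)$ and every kernel $m$, the vector field $\cX=\mu\,\Phi^*X^\reg$ satisfies:
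\begin{enumerate}
\item The components of $\cX$ have type $(q,n-2)$, and $\cX$ is tangent to all boundary faces.
\item $\cX$ is $C^\infty$ on $\tN_{\log}$. For each $k$, it is $C^k$ on $\tN_{1/(qk+q)}$.
\item If $n=2$, then $\cX$ is $C^\infty$ on $\tN_{1/q}$.
\end{enumerate}
\end{Main}

The factor $\mu$ is the smallest one that clears the poles of the constant vector fields, so no regularity is gained by slowing down time unnecessarily. For normal crossings we need neither analyticity nor a change of smooth structure.

\begin{Main}[Rapidly decreasing kernels]\label{thmB}
Let $\Sigma\subset M$ be a smooth normal crossings variety, let $\Phi:\tN\to M\times(\R_{\ge0},0)$ be the sequence of blowings-up of \cite{BPS}, and let $\mu$ be the product of the defining functions of its exceptional faces. For every kernel $m$, every $f\in C^\infty(M,\Sigma)$ and every $X\in\mathfrak X^\infty(M,\Sigma)$, both $f^\reg\circ\Phi$ and $\mu\,\Phi^*X^\reg$ are smooth on $\tN$.
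\end{Main}

This statement is expected, but not proved, in \cite[\S1.1]{BPS}. Our third result shows that Theorem~\ref{thmA} is sharp.

\begin{Main}[Sharpness]\label{thmC}
For all $n\ge2$ and $q\ge1$ there exist an algebraic set $\Sigma\subset\R^n$, a piecewise constant vector field $X$ and a compactly supported mollifier such that, whatever the time factor:
\begin{enumerate}
\item If a finite sequence of blowings-up gives $\cX$ components of type $(q',\ell)$, then $q$ divides $q'$ and $\ell\ge n-2$.
\item If $n\ge3$, no finite sequence of blowings-up and ramifications makes $\cX$ smooth.
\end{enumerate}
\end{Main}

Thus the Smoothing Theorem of \cite{BPS}, taken literally, is false without normal crossings in every dimension $n\ge2$. On the other hand, if some sequence of ordinary blowings-up makes a given $f^\reg$ smooth, then the sequence of Theorem~\ref{thmA} does so too (Corollary~\ref{cor-arc}). This happens for all hyperplane arrangements and for plane curves with nonsingular branches.

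\subsection{Related work}
The smoothing of the Sotomayor--Teixeira regularization along a nonsingular $\Sigma$ is due to Panazzolo and da Silva \cite{PS}. For analytic $\Sigma$ they desingularize the discontinuous field, but not its regularization. Recent papers study bifurcations under a double regularization \cite{BC} and under convolution at a triple crossing \cite{CS}. We know of no smoothing theorem for \eqref{eq-reg} that goes beyond \cite{BPS}.

The closest result for singular sets is due to Kaiser and Ruppert \cite[Theorem~C]{KR}. For the Gaussian kernel, the indicator function of a globally subanalytic set and a \emph{fixed} point $x$, they expand $f^\reg(x,\eps)$ in rational powers of $\eps$ and powers of $\log\eps$ up to $n-2$. So this exponent already appears in their work. Theorem~\ref{thmA} describes $f^\reg$ jointly in $(x,\eps)$ and with all derivatives, which is what a flow requires. Their class of sets is larger than ours: we do not treat subanalytic loci that lie in no analytic hypersurface.

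Parametric integrals of subanalytic functions are known to be polynomials in subanalytic functions and their logarithms \cite{LR,CLR,CM}. Subsection~\ref{ss-families} follows the strategy of these papers, integrating one variable at a time, and adapts it to $C^\infty$ integrands. Lemma~\ref{lem-neck} is the simplest case of Melrose's push-forward theorem \cite{Me}, and the Mellin transform is used as in \cite{At}.

Two further steps are specific to our problem. First, on a resolution of $\Sigma$ the analytic inequalities can be replaced exactly by polynomial ones whose coefficients are globally defined. This avoids local blowings-up. Second, elimination produces a discriminant $g(x,\eps)$ which in general vanishes at points with $\eps>0$, where we do not wish to blow up. We move off this discriminant by a translation $x\mapsto x+\eps\zeta$, which only translates the kernel.

\subsection{Overview of the paper}
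Section~\ref{s-ex} contains examples and proves Theorem~\ref{thmC}. Section~\ref{s-reg} fixes conventions and collects facts on power--logarithm functions. Section~\ref{s-smooth} proves the smoothing results for functions, and Section~\ref{s-vf} deduces Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{s-app} gives applications.

\section{Some examples}\label{s-ex}

As in \cite{BPS}, every center of blowing-up is locally a coordinate subspace contained in the boundary. After any sequence of blowings-up and ramifications, $\eps$ is therefore locally a unit times a product of positive powers of all the boundary coordinates. An \emph{arc} is a smooth map $\gamma:[0,\delta)\to N$ along which $\eps$ vanishes only at $0$, and to finite order.

\begin{Lemma}\label{lem-lift}
An arc lifts to an arc under a finite sequence of blowings-up. If ramifications are also allowed, the same holds for $\tau\mapsto\gamma(\tau^k)$, for some $k\ge1$.
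\end{Lemma}
\begin{proof}
Each boundary coordinate has finite order along $\gamma$, which settles the case of a ramification. If $\{w=0\}$ is a center, one of the components of $w$ is a boundary coordinate. Hence $w\circ\gamma=\tau^j\omega(\tau)$ with $\omega$ smooth and $\omega(0)\ne0$, and the polar coordinates $\tau^j|\omega|$ and $\omega/|\omega|$ are smooth.
\end{proof}

\subsection{Fractional powers and logarithms: proof of Theorem~\ref{thmC}}
Let
\[
P=(x_1\cdots x_{n-1})^{2q}-x_n^{2q(n-1)+2},\qquad f=\one_{\{P<0\}},\qquad X=\frac{\partial}{\partial x_1}+f\frac{\partial}{\partial x_2}.
\]
Let $m\ge0$ have compact support, with $\int m=1$ and $m(0)>0$. Then $f^\reg(0,\eps)$ is the integral of $m$ over the set
\[
\bigl\{|t_1\cdots t_{n-1}|<\eps^{1/q}|t_n|^{n-1+1/q}\bigr\}.
\]
In a fixed cube centered at the origin, $\{|t_1\cdots t_{n-1}|<\delta\}$ has volume of order $\delta|\log\delta|^{n-2}$. Consequently
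\begin{equation}\label{eq-sharp}
f^\reg(0,\eps)\asymp\eps^{1/q}|\log\eps|^{n-2}.
\end{equation}
Note that $\cX(x_2)=\mu f^\reg$. Lift the arc $\eps\mapsto(0,\eps)$ through a sequence of blowings-up. Since $\eps$ has order one on the lift, the lift ends on a single face and is transverse to it. If $\cX$ has components of type $(q',\ell)$, then $f^\reg(0,\eps)$ has an asymptotic expansion in the terms $\eps^{j/q'}\log^l\eps$ with $j\in\mathbb Z$ and $l\le\ell$. By \eqref{eq-sharp}, this proves (1). If $\cX$ is smooth after blowings-up and ramifications, then $f^\reg(0,\tau^k)$ has an expansion in integer powers of $\tau$ for some $k$. This contradicts \eqref{eq-sharp} when $n\ge3$. \qed

\subsection{Kernels with a finite order of decay}
Take $n=1$, $m(t)=(1+t^2)^{-k}$ with $k\ge1$, and $f(x)=x^{2k-1}\one_{(0,1)}(x)$. Then
\[
f^\reg(0,\eps)=\eps^{2k-1}\int_0^1\frac{y^{2k-1}\,dy}{(y^2+\eps^2)^k}\sim\eps^{2k-1}\log(1/\eps).
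\]
By Lemma~\ref{lem-lift}, no fixed polynomial rate of decay can replace rapid decay in Theorem~\ref{thmB}.

\section{Regularization by convolution}\label{s-reg}

\subsection{Localization and amplitudes}
To give \eqref{eq-reg} a meaning when $m$ has unbounded support, we assume that $f$ is extended to a measurable function of polynomial growth on $\R^n$. The choice of extension plays no role, by the following lemma.

\begin{Lemma}\label{lem-flat}
Let $u$ have polynomial growth and let $c>0$. On any bounded set of points $(x,\eps)$ such that $u$ vanishes on the ball $B(x,c\sqrt\eps)$, every partial derivative of $u^\reg$ is $O(\eps^k)$ for all $k$.
\end{Lemma}
\begin{proof}
A derivative of order $j$ has the form $\eps^{-j}\int u(x-\eps t)m'(t)\,dt$ for some kernel $m'$, and only the region $|t|\ge c/\sqrt\eps$ contributes.
\end{proof}

In particular, multiplying $f$ by a cutoff equal to $1$ near a compact set changes $f^\reg$ over that set by a \emph{flat} function, that is, a smooth function vanishing to infinite order at $\eps=0$.

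An \emph{amplitude} is a function $\Lambda(x,\eps,T)$, smooth up to $\eps=0$, all of whose derivatives decrease rapidly in $T$, locally uniformly in $(x,\eps)$. Let $\theta(x,y,v)$ be smooth with compact support, and let $L(x,y,v)$ be a smooth matrix, invertible on the support of $\theta$. Then
\begin{equation}\label{eq-amp}
\theta(x,x-\eps t,v)\;m\bigl(L(x,x-\eps t,v)\,t\bigr)
\end{equation}
is an amplitude in $T=(t,v)$. Indeed, $|Lt|\ge c|t|$ on its support, and differentiation only produces factors of polynomial growth in $t$.

\subsection{Power--logarithm functions on a corner}\label{ss-corner}
A \emph{corner} is a germ $\OO=(\R^e_{\ge0}\times\R^{e'},0)$, with coordinates $p=(r,z)$. Here $r$ comprises all the boundary coordinates. A real or complex valued analytic germ on $\OO$ is \emph{monomial} if it equals $r^\nu$ times a unit, with $\nu\in\N^e$. We use three standard facts.
\begin{itemize}
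\item[(M1)] Every analytic factor of a monomial germ is monomial.
\item[(M2)] If $u$, $v$ and $u-v$ are monomial, then $u$ divides $v$ or $v$ divides $u$ \cite[Lemma~4.7]{BM88}.
\item[(M3)] (Abhyankar--Jung, see \cite{PR}.) Suppose a monic polynomial of degree $d$ with analytic coefficients has monomial discriminant. After the substitution $r_i\mapsto r_i^{d!}$, its roots are analytic. Their differences are then monomial, by (M1).
\end{itemize}
Let $\LL_q$ be the algebra of germs of functions on the interior of $\OO$ given by finite sums
\begin{equation}\label{eq-L}
\sum_{\kappa\in\N^e}\phi_\kappa(s,z)(\log r)^\kappa,\qquad s_i=r_i^{1/q},\quad \phi_\kappa\text{ smooth}.
\end{equation}
If a function belongs to $\LL_q$ at each point of a compact subset of $\R^e_{\ge0}\times\R^{e'}$, a partition of unity gives a single expression \eqref{eq-L} near that set. Below, $\chi$ is a compactly supported smooth function on $\R$ equal to $1$ near $0$.

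The next lemma says that the form of \eqref{eq-L} can be read off along the open faces.

\begin{Lemma}\label{lem-normal}
Suppose that $r^\nu G\in\LL_q$ for some $\nu\in\N^e$, and let $S_1,\dots,S_e\subset\N^2$. Assume that for each $i$, when the other coordinates are fixed in the interior, the expansion of $G$ as $r_i\to0$ contains $r_i^{j/q}\log^lr_i$ only for $(j,l)\in S_i$. Then $G$ has an expression \eqref{eq-L} in which the Taylor series of $\phi_\kappa$ in $s_i$ contains $s_i^j$ only for $(j,\kappa_i)\in S_i$.
\end{Lemma}
\begin{proof}
By shifting the sets $S_i$ and dividing by $r^\nu$ at the end, we may assume $\nu=0$. Let $\phi_{\kappa,j}$ be the coefficient of $s_1^j$ in the Taylor series of $\phi_\kappa$. For $(j,l)\notin S_1$ the hypothesis says that
\[
\sum_{\kappa:\ \kappa_1=l}\phi_{\kappa,j}\prod_{i\ge2}(\log r_i)^{\kappa_i}=0 .
\]
Subtract from each $\phi_\kappa$ the Borel sum $\sum_{j:\,(j,\kappa_1)\notin S_1}\chi(\lambda_js_1)\,s_1^j\,\phi_{\kappa,j}$, using the same rapidly increasing sequence $\lambda_j$ for all $\kappa$. This does not change $G$, and it gives the required property for $i=1$. Repeat with $s_2,\dots,s_e$. Each step preserves the vanishing of the Taylor coefficients obtained before.
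\end{proof}

We use this lemma together with two remarks. If $\phi_\kappa$ is flat in $s_i$, it can absorb the factor $(\log r_i)^{\kappa_i}$. If its Taylor series in $s_i$ contains only powers of $s_i^q$, then by Borel's lemma it is a smooth function of $r_i\ge0$.

\begin{Lemma}\label{lem-neck}
Let $G(a,b,p)$ be given on $\R^2_{\ge0}\times\OO$ by an expression \eqref{eq-L} whose coefficients have compact support in $(a,b)$. Then $\int_0^\infty G(a,\rho/a,p)\,da/a$ belongs to $\LL_q$ on the corner with coordinates $(\rho,p)$.
\end{Lemma}
\begin{proof}
Replace $a,b,\rho$ by their $q$-th powers and write $\log b=\log\rho-\log a$. It then suffices to show that
\[
I[\phi]=\int_0^\infty\phi(a,\rho/a)\log^ka\,\frac{da}a
\]
lies in the space $\mathcal E$ of polynomials of degree at most $k+1$ in $\log\rho$ with smooth coefficients. Here $\phi$ is smooth with compact support, and depends smoothly on parameters which we omit. Write
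\[
\phi=\phi(a,0)\chi(b)+\bigl(\phi(0,b)-\phi(0,0)\chi(b)\bigr)\chi(a)+ab\,\phi_1 ,
\]
with $\phi_1$ of the same kind. For the first term,
\[
\rho\,\partial_\rho I=\int_0^\infty\phi(\rho/b,0)\,\chi'(b)\log^k(\rho/b)\,db.
\]
Since $\chi'$ vanishes near $0$, this is a polynomial of degree at most $k$ in $\log\rho$ with smooth coefficients. Integrating gives $I\in\mathcal E$. The second term is treated in the same way, with $a$ and $b$ exchanged. By iteration there are $E_j\in\mathcal E$ such that, for every $K$,
\[
I[\phi]=\sum_{j<K}\rho^jE_j+\rho^KI[\phi_K].
\]
The function $I[\phi_K]$ is $O(|\log\rho|^{k+1})$, and so are all its derivatives with respect to $\rho\partial_\rho$ and the parameters. Hence $I[\phi]$ differs from a Borel sum of $\sum\rho^jE_j$ by a smooth function that is flat at $\rho=0$.
\end{proof}

\subsection{Resolution of singularities}
We use two classical theorems.
\begin{itemize}
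\item[(R1)] (Hironaka's principalization, see \cite{BM08,W}.) Let $J$ be a coherent ideal with nowhere dense zero set on a real or complex analytic manifold, and let $E$ be a simple normal crossings divisor, possibly empty. Over any relatively compact open set there is a finite sequence of blowings-up with the following properties. The centers are smooth, lie over the zero set of $J$, and have normal crossings with the transforms of $E$ and the exceptional divisors. At the end, $J$ is locally generated by a monomial in the equations of these divisors. For the complexification of real data, the sequence is compatible with conjugation.
\item[(R2)] (Grauert--Remmert \cite{GR}.) Let $\Omega$ be a Stein manifold. Over a neighborhood of any compact subset of $\Omega$, a coherent ideal on $\Omega\times\mathbb{CP}^k$ is generated by homogeneous polynomials whose coefficients are holomorphic on that whole neighborhood.
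\end{itemize}
In the real case, cutting along the divisors turns the sequence in (R1) into a sequence of spherical blowings-up of analytic manifolds with corners.

\section{Smoothing $m_\eps*f$ by blowings-up}\label{s-smooth}

\subsection{Normal crossings}\label{ss-nc}
Let $\Sigma$ be a smooth normal crossings variety. The map $\Phi$ of \cite{BPS} blows up the strata of $\Sigma\times\{0\}$ in order of increasing dimension. Choose local coordinates $x=\psi(\xi)$ with $\Sigma=\{\xi_1\cdots\xi_c=0\}$. Up to a permutation of $\xi_1,\dots,\xi_c$, each directional chart has the form
\begin{equation}\label{eq-charts}
\eps=w_1\cdots w_l\,\eta,\qquad
\xi_j=\begin{cases}\pm w_1\cdots w_j,& j\le l,\\ \eps\,w_j,& l<j\le c,\\ w_j,& j>c,\end{cases}
\end{equation}
with $0\le l\le c$ and $w_1,\dots,w_l,\eta\ge0$. The face $\{\eta=0\}$ is exceptional if $l<c$, and is $\tM$ if $l=c$.

\begin{Proposition}\label{prop-nc}
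For every $f\in C^\infty(M,\Sigma)$ and every kernel, $f^\reg\circ\Phi$ is smooth.
\end{Proposition}
\begin{proof}
By Lemma~\ref{lem-flat}, linearity and changes of sign, we may assume that
\[
(f\circ\psi)\,|\det D\psi|=\theta\,\one_{\{\xi_1>0,\dots,\xi_c>0\}},
\]
where $\theta$ is smooth and supported near $0$. Write $\psi(\xi)-\psi(y)=L(\xi,y)(\xi-y)$, with $L$ smooth and invertible near $0$. The substitution $y=\xi-\eps t$ gives
\[
f^\reg(\psi(\xi),\eps)=\int_{\{t_j<\xi_j/\eps,\ j\le c\}}\theta(\xi-\eps t)\,m\bigl(L(\xi,\xi-\eps t)\,t\bigr)\,dt .
\]
The integrand is an amplitude. After the substitution $t_j=\tan u_j$ it is therefore smooth on the closed cube $[-\pi/2,\pi/2]^n$, Jacobian included. So the integral is a smooth function of $\xi$, $\eps$ and the angles $\arctan(\xi_j/\eps)\in[-\pi/2,\pi/2]$, $j\le c$. These angles are smooth in each chart \eqref{eq-charts}, because either $\xi_j/\eps$ is smooth, or $\eps/\xi_j$ is smooth and of constant sign.
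\end{proof}

In the rest of this section, $\Sigma=\{P=0\}$ and $U$ are as in Theorem~\ref{thmA}. We fix a connected open set $M'\Subset M$ and a compact neighborhood $K\subset M'$ of $\overline U$. By Lemma~\ref{lem-flat}, it suffices to consider functions $f$ supported in $K$. Let $\cA$ be the ring of real analytic functions on $M'$, and let $R=\cA[\eps]$. Both are integral domains.

\subsection{Integration over semialgebraic families}\label{ss-families}
We begin with one integration variable.

\begin{Lemma}\label{lem-one}
Let $\{\alpha_1,\dots,\alpha_d\}$ be a set of complex valued analytic germs on $\OO$, invariant under conjugation, such that $\alpha_i-\alpha_j$ is monomial for $i\ne j$. Let $F(p,t)$ be defined for $p$ in the interior of $\OO$ and $t\in\R$, and vanish for $t$ outside a fixed compact set. Assume that $F(\beta,\tau)\in\LL_q$ for every analytic germ $(\beta,\tau):\OO'\to\OO\times\R$ with $\beta(0)=0$ such that all the germs $r_i\circ\beta$ and $\tau-\alpha_j\circ\beta$ are monomial. Then $\int F(p,t)\,dt\in\LL_q$.
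\end{Lemma}
\begin{proof}
We use induction on the sum of the orders at $0$ of the differences $\alpha_i-\alpha_j$. By a partition of unity it suffices to integrate $\psi(t)F$, where the support of $\psi$ contains at most one of the values $\alpha_j(0)$. Let $Z$ be the set of indices $j$ with $\alpha_j(0)\in\operatorname{supp}\psi$. For $j\notin Z$, the function $t-\alpha_j$ is a unit along $\{0\}\times\operatorname{supp}\psi$.

If $Z$ is empty, then $\psi F$ has an expression \eqref{eq-L} in which $t$ is a smooth variable, and we integrate its coefficients. If $Z=\{j\}$, then $\alpha_j$ is real. In the two charts $t=\alpha_j(p)\pm a$, $a\ge0$, the function $\psi F$ has an expression \eqref{eq-L}. We can again integrate, since the powers of $\log a$ are integrable.

Suppose now that $\#Z\ge2$, and fix $j_0\in Z$. By (M2), the differences $\alpha_j-\alpha_{j_0}$, $j\in Z\setminus\{j_0\}$, are totally ordered by divisibility. They vanish at $0$, so a single coordinate, say $r_1$, divides them all. Put $c=\operatorname{Re}\alpha_{j_0}$. Since $\overline{\alpha_{j_0}}$ is one of the $\alpha_j$ with $j\in Z$, the germs
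\[
\alpha_j'=(\alpha_j-c)/r_1,\qquad j\in Z,
\]
are analytic. Set $t=c+r_1t'$. Choose $\chi$ equal to $1$ on $[-C,C]$, where $C>\max|\alpha'_j(0)|$, and split $\psi F$ by means of $\chi(t')$ and $1-\chi(t')$.

As a function of $(p,t')$, the part $\chi(t')\psi F$ satisfies the hypothesis of the lemma for the germs $\alpha'_j$, because $t-\alpha_j=r_1(t'-\alpha'_j)$. The sum of the orders has decreased and $dt=r_1\,dt'$, so the integral of this part lies in $\LL_q$.

For the other part we use the two charts
\[
t=c\pm a,\qquad r_1=ab,\qquad a,b\ge0,
\]
keeping the remaining coordinates $p'$ of $p$. The factor $1-\chi(t')=1-\chi(\pm1/b)$ is smooth and supported in $\{b\le1/C\}$, and $\psi$ bounds $a$. For $j\in Z$ we have $t-\alpha_j=a(\pm1-b\alpha_j')$. This is monomial at every point of the compact set where the support meets $\{ab=0,\ p'=0\}$. So the integrand has an expression \eqref{eq-L} near that set. Since $dt=a\cdot da/a$, Lemma~\ref{lem-neck} concludes the proof.
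\end{proof}

Let $h\in R[T_1,\dots,T_k]$ be nonzero. We call a function $F(x,\eps,T)$ \emph{$(h,q)$-regular} if $F\circ\beta\in\LL_q$ for every analytic germ
\[
\beta:\OO\to M'\times\R_{\ge0}\times\R^k
\]
such that $h\circ\beta$ is monomial. The corner $\OO$ and the point $\beta(0)$ are arbitrary. By (M1), this property persists when $h$ and $q$ are replaced by nonzero multiples.

\begin{Proposition}\label{prop-family}
Let $h_1,\dots,h_l\in R[T_1,\dots,T_k]$. There exist $g\in R\setminus\{0\}$ and $q\ge1$ such that, for every amplitude $\Lambda$, the function
\[
\int_{\{h_1>0,\dots,h_l>0\}}\Lambda(x,\eps,T)\,dT
\]
is $(g,q)$-regular.
\end{Proposition}
\begin{proof}
Substitute $T_i=T'_i/(1-T_i'^2)$ with $|T'_i|<1$, and clear the positive denominators in the $h_j$. The new integrand extends smoothly by zero. We may thus assume that $\Lambda$ is supported in $\{T\in[-1,1]^k\}$, and also that no $h_j$ is zero. A real monomial germ has constant sign in the interior of the corner. Hence $\one_{\{h_1>0,\dots,h_l>0\}}\Lambda$ is $(h_1\cdots h_l,1)$-regular.

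Write $t=T_k$ and $R'=R[T_1,\dots,T_{k-1}]$. By Fubini's theorem it suffices to prove the following claim. Given $(h,q)$, there exist $h'\in R'\setminus\{0\}$ and $q'$ such that $\int F\,dt$ is $(h',q')$-regular whenever $F$ is a locally bounded Borel function which is $(h,q)$-regular and supported in $\{|t|\le1\}$.

Let $h_0\in R'[t]$ be the squarefree part of $t(t-1)h$ over the fraction field of $R'$, with denominators cleared. Let $d$ be its degree and $\delta$ its leading coefficient. Choose $c\in R'\setminus\{0\}$ such that $h$ divides $c$ times a power of $h_0$ in $R'[t]$. We take
\[
h'=c\,\delta\operatorname{disc}(h_0),\qquad q'=q\,d!.
\]

Suppose that $h'\circ\beta$ is monomial, and pull everything back by $\beta$. Apply (M3) to the monic polynomial $\delta^{d-1}h_0(S/\delta)$. After the substitution $r_i\mapsto r_i^{d!}$, its roots $\sigma_j$ are analytic, with monomial differences. Both $0$ and $\delta$ are among them. By (M2), each root $\sigma_j/\delta$ of $h_0$ is therefore either analytic, or equal to $1/\omega$ for a monomial germ $\omega$ with $\omega(0)=0$.

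Let the $\alpha_j$ be the analytic roots. They are permuted by conjugation and have monomial differences. Each of the other roots contributes to $h_0$ a factor $-(1-t\omega)/\omega$. It follows that, under any germ as in Lemma~\ref{lem-one}, $h_0$ pulls back to an analytic quotient of monomial germs. By (M1) the pull-backs of $h_0$ and of $h$ are monomial, so the pull-back of $F$ lies in $\LL_q$. Lemma~\ref{lem-one} now gives $\int F\,dt\in\LL_q$ in the new coordinates, and hence $\int F\,dt\in\LL_{q'}$ in the original ones.
\end{proof}

\subsection{Reduction to polynomial inequalities}\label{ss-alg}
Extend $P$ to a Stein neighborhood of $M$ invariant under conjugation, and apply (R1) to the ideal $(P)$ over a neighborhood of $\overline{M'}$. A finite composition of blowings-up is projective over relatively compact sets. Taking real points, we obtain a closed analytic submanifold $Y\subset M'\times\mathbb{RP}^k$ of dimension $n$. The projection $\pi:Y\to M'$ is a diffeomorphism over $M'\setminus\Sigma$, and $\pi^{-1}(\Sigma)$ is a simple normal crossings divisor.

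Apply (R2) to the ideals of the complexifications of $Y$ and of the components of this divisor, and take real and imaginary parts of the generators. At each point $z_0=(y_0,v_0)\in Y$, in an affine chart $v\in\R^k$, we obtain a map
\[
H=(F_1,\dots,F_k,G_1,\dots,G_l)\quad\text{with components in }\cA[v].
\]
It is a submersion at $z_0$, and near $z_0$ we have $Y=\{F=0\}$ and $\pi^{-1}(\Sigma)=Y\cap\{G_1\cdots G_l=0\}$. Each open orthant $Y\cap\{\pm G_1>0,\dots,\pm G_l>0\}$ near $z_0$ is mapped into one component of $M\setminus\Sigma$. So $f\circ\pi$ and the density $|\pi^*dy|$ extend smoothly from each orthant. In particular, $f$ is bounded.

\begin{Proposition}\label{prop-generic}
There exist $g\in R\setminus\{0\}$, divisible by $\eps P$, and $q\ge1$ such that $\eps^kf^\reg$ is $(g,q)$-regular for every $f\in C^\infty(M,\Sigma)$ supported in $K$ and every kernel.
\end{Proposition}
\begin{proof}
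\emph{Step 1: linearization.} Fix $z_0\in Y$, and complete $H$ by linear functions $\xi$ to a coordinate system $(H,\xi)$ of $\R^{n+k}$ at $z_0$. For $x$ near $y_0$, put
\[
H_x(y,v)=H(x,v)+D_yH(x,v)(y-x),\qquad \Psi_x=(H,\xi)^{-1}\circ(H_x,\xi).
\]
Then $H\circ\Psi_x=H_x$. Moreover, $\Psi_x$ fixes each point $(x,v)$, and its differential there is the identity. So the $y$-component of $\Psi_x(y,v)$ has the form
\[
x+L(x,y,v)(y-x),
\]
where $L$ is a smooth matrix close to the identity. The map $(x,y,v)\mapsto(x,\Psi_x(y,v))$ is a diffeomorphism between neighborhoods of $(y_0,z_0)$. Choose a product neighborhood $U_0\times V_0$ of this point inside its image, such that the $y$-projection of $\overline{V_0}$ is a compact subset of $U_0$. Cover $\pi^{-1}(K)$ by finitely many such sets $V_0$. These choices do not depend on $f$ or $m$.

\emph{Step 2: open domains of integration.} Pull the integral $\int f(y)m_\eps(x-y)\,dy$ back to $Y$, and use a partition of unity. After changes of sign of the $G_i$, it becomes a finite sum of terms
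\begin{multline*}
\int_{\{F=0,\,G>0\}}\theta\,m_\eps(x-y)\,dG\,d\xi\\
=(-1)^k\int_{\{F>0,\,G>0\}}\partial_{F_1}\cdots\partial_{F_k}\bigl(\theta\,m_\eps(x-y)\bigr)\,dF\,dG\,d\xi,
\end{multline*}
where $\theta\in C_c^\infty(V_0)$ and the inequalities are componentwise. Hence $\eps^kf^\reg$ is a finite sum of terms
\begin{equation}\label{eq-term}
\eps^{j-n}\int_{\{H>0\}}\theta'(y,v)\,m'\Bigl(\frac{x-y}\eps\Bigr)\,dy\,dv,
\end{equation}
with $j\ge0$, $\theta'\in C_c^\infty(V_0)$ and $m'$ a kernel.

\emph{Step 3: rescaling.} Multiply \eqref{eq-term} by a function in $C_c^\infty(U_0)$ equal to $1$ near the projection of $\overline{V_0}$. By Lemma~\ref{lem-flat}, the error is flat. Now change variables by $\Psi_x$, and then put $y=x-\eps t$. The term becomes
\[
\eps^j\int_{\{H(x,v)-\eps D_yH(x,v)t>0\}}\theta''(x,x-\eps t,v)\,m'\bigl(L(x,x-\eps t,v)\,t\bigr)\,dt\,dv,
\]
where $\theta''$ is smooth with compact support. The integrand is an amplitude of the form \eqref{eq-amp}. The inequalities are given by elements of $R[t,v]$, taken from a finite list independent of $f$ and $m$. Apply Proposition~\ref{prop-family} to each system of inequalities. We let $g$ be $\eps P$ times the product of the resulting elements of $R$, and $q$ the product of the resulting integers.
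\end{proof}

\subsection{The smoothing procedure for functions}\label{ss-proc}
Write $g$ as a power of $\eps$ times $g_0\in R$, where $g_0(\cdot,0)\not\equiv0$. Then $P$ divides $g_0$. Since $M'$ is connected and $K$ is compact, there is $d\ge1$ such that $g_0(\cdot,0)$ has order at most $d$ at every point of $K$. Consider the ideals
\[
I=\bigl(\eps^{|\alpha|}\partial_x^\alpha g_0\ :\ |\alpha|\le d\bigr),\qquad J=I+(P^{2d}).
\]
Near $K\times\{0\}$ we have $\eps^d\in I\subset(\eps,P)$, so the zero set of $J$ there is $\Sigma\times\{0\}$. Apply (R1) to $J$ and the divisor $\{\eps=0\}$ near $\overline U\times\{0\}$. This defines
\[
\Phi:\tN\longrightarrow U\times(\R_{\ge0},0),
\]
a finite sequence of blowings-up with centers over $\Sigma\times\{0\}$. It does not depend on $f$ or $m$.

\begin{Proposition}\label{prop-main}
At each boundary point $p$ of $\tN$ we have $(\eps^kf^\reg)\circ\Phi\in\LL_q$, for every $f\in C^\infty(M,\Sigma)$ supported in $K$ and every kernel.
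\end{Proposition}
\begin{proof}
Identify $(\tN,p)$ with a corner, and regard $x$ and $\eps$ as analytic germs on it. The germ $\eps$ is monomial and vanishes on the whole boundary. The pull-back of $J$ is generated by a monomial germ $\omega$. As we work in a local ring, we may take for $\omega$ one of the listed generators of $J$.

\emph{Case 1: $\omega$ is one of the generators of $I$.} For $\zeta\in\R^n$, Taylor's formula gives
\[
g_0(x+\eps\zeta,\eps)=\sum_{|\alpha|\le d}\frac{\zeta^\alpha}{\alpha!}\,\eps^{|\alpha|}\partial_x^\alpha g_0(x,\eps)+\eps^{d+1}g_\zeta(x,\eps),
\]
with $g_\zeta$ analytic. Every term is divisible by $\omega$. Divide by $\omega$ and evaluate at $p$. The last term gives $0$, because $\omega$ divides $\eps^d$. The sum gives a nonzero polynomial in $\zeta$, because $\omega$ is one of the germs $\eps^{|\alpha|}\partial_x^\alpha g_0$. Choose $\zeta$ at which this polynomial does not vanish, and let
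\[
\beta=(x+\eps\zeta,\eps).
\]
Then $g_0\circ\beta$ is $\omega$ times a unit, so $g\circ\beta$ is monomial. The function $m^\zeta(t)=m(t-\zeta)$ is a kernel, and
\[
m_\eps*f(x)=m^\zeta_\eps*f(x+\eps\zeta).
\]
The conclusion follows from Proposition~\ref{prop-generic}, applied to $m^\zeta$ and $\beta$.

\emph{Case 2: $\omega=P^{2d}$.} Since $\eps^d\in J$, we have $|P(x)|\ge c\sqrt\eps$ near $p$, for some $c>0$. The interior of the corner is connected, so $x$ maps it into a single component $W$ of $M\setminus\Sigma$. Since $P$ is locally Lipschitz, $B(x,c'\sqrt\eps)\subset W$ for some $c'>0$. Let $f_W\in C_c^\infty(M)$ agree with $f$ on $W$. Then $f_W^\reg$ is smooth up to $\eps=0$. By Lemma~\ref{lem-flat}, all derivatives of $(f-f_W)^\reg\circ\Phi$ tend to zero at the boundary near $p$. So $f^\reg\circ\Phi$ is smooth at $p$.
\end{proof}

\subsection{The power of the logarithm}
The bound $n-2$ comes from two facts. The derivatives of $f$ are singular only on a set of dimension $n-1$, and the highest possible residue is the period of an exact form. We start with the second fact.

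\begin{Lemma}\label{lem-mellin}
Let $n\ge2$ and let $(x(r),\eps(r))$ be an analytic arc. Let $\varpi(z)$ be a holomorphic map from a polydisc $\Delta\subset\mathbb C^{n-1}$ to $\mathbb C^n$, real for real $z$, and let $Q\subset\R^{n-1}$ be an orthant. Let $\theta(z,r)$ be smooth, with compact support in the region where $z\in\Delta\cap\R^{n-1}$ and $r$ is small. Then, for every kernel $m$,
\[
\mathcal M(\lambda)=\int_{Q\times\R_{>0}}r^\lambda\,\theta(z,r)\,m(t)\,dz\,dr,\qquad t=\frac{x(r)-\varpi(z)}{\eps(r)},
\]
extends meromorphically to $\mathbb C$, with poles of order at most $n-1$.
\end{Lemma}
\begin{proof}
Apply (R1) in the variables $(z,r)$ to the product of $(rz_1\cdots z_{n-1})$ with the ideal $(\eps(r),\,x(r)-\varpi(z))$. In suitable local coordinates $w\in\R^n$, the domain becomes a union of orthants, $r$ is $w^\nu$ times a unit, and $t=\tau(w)/w^{\nu'}$. Here $\tau$ is analytic, and $\tau(0)\ne0$ if $\nu'\ne0$. Thus $m(t)$ is smooth on each closed orthant, and it is flat at $w=0$ if $\nu'\ne0$.

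By a partition of unity, $\mathcal M$ is a finite sum of integrals $\int_{\{w>0\}}r^\lambda h(w)\,dw$, with $h$ smooth and compactly supported. Each of them is meromorphic, and the order of its poles is at most the number of nonzero $\nu_i$. The points at which all $n$ exponents $\nu_i$ are nonzero are isolated, and we choose the partition of unity constant near them. It remains to consider a chart centered at such a point.

We absorb the unit, so that $r=w^\nu$. The coefficient of $(\lambda-\lambda_0)^{-n}$ vanishes unless
\[
j=-\lambda_0\nu-(1,\dots,1)\in\N^n.
\]
In that case it equals $h_j/(\nu_1\cdots\nu_n)$, where $h_j$ is the coefficient of $w^j$ in the Taylor series of $h$. If $\nu'\neq0$, then $h_j=0$. If $\nu'=0$, then $t$ is analytic in $w$, and we may replace $\theta$ and $m$ by Taylor polynomials of high degree without changing $h_j$. Then $h\,dw$ is, up to sign, the pull-back of $\Theta\,dz\wedge dr$, where $\Theta=\theta(z,r)m(t)$ is holomorphic for $z\in\Delta$ and small complex $r\ne0$. By Cauchy's formula on a small torus $\mathbb T=\{|w_1|=\dots=|w_n|=\delta\}$,
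\[
h_j=\pm(2\pi i)^{-n}\int_{\mathbb T}w^{\lambda_0\nu}\,\Theta\,dz\wedge dr .
\]
Write $\Theta=\partial\Xi/\partial z_1$, with $\Xi$ holomorphic on the same domain. The Laurent monomial $w^{\lambda_0\nu}$ has differential $\lambda_0w^{\lambda_0\nu}dr/r$. Hence the integrand is the differential of
\[
w^{\lambda_0\nu}\,\Xi\,dz_2\wedge\dots\wedge dz_{n-1}\wedge dr,
\]
and $h_j=0$.
\end{proof}

\begin{Theorem}\label{thm-functions}
For every $f\in C^\infty(M,\Sigma)$ and every kernel, the function $f^\reg\circ\Phi$ has type $(q,n-2)$ on $\tN$.
\end{Theorem}
\begin{proof}
Fix a coordinate line in $\tN$ which ends transversally in the interior of a face, and let $\gamma(r)=(x(r),\eps(r))$ be its image under $\Phi$. Let $\mathcal F$ be the set of all functions $f^\reg\circ\gamma$, where $f\in C^\infty(M,\Sigma)$ is supported in $K$ and $m$ is any kernel. By Proposition~\ref{prop-main}, each $F\in\mathcal F$ has an expansion in terms $r^\varrho\log^lr$, with $\varrho\in\frac1q\mathbb Z$, which can be differentiated termwise. Since $F$ is bounded, $\varrho\ge0$, and $\varrho>0$ whenever $l>0$.

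We claim that only exponents $l\le n-2$ occur. Differentiating \eqref{eq-reg} gives
\[
F'(r)=\sum_i\Bigl(x_i'(r)\,m_\eps*\partial_if-\eps'(r)\,(t_im)_\eps*\partial_if\Bigr)\Big|_{\gamma(r)},
\]
where $\partial_if$ is the derivative in the sense of distributions. By Stokes' theorem on the orthants of $Y$, we have $\partial_if=f_i+\sigma_i$. Here $f_i\in C^\infty(M,\Sigma)$ is the pointwise derivative, and $\sigma_i$ is a finite sum of measures
\[
\varphi\longmapsto\int_Q\theta(z)\,\varphi(\varpi(z))\,dz,
\]
where $\theta$ is smooth with compact support and $\varpi$ is the restriction of $\pi$ to a small chart of a component of $\pi^{-1}(\Sigma)$. Accordingly, $F'=F_1+B$, where $F_1$ is a combination of elements of $\mathcal F$ with analytic coefficients and $B$ collects the contributions of the $\sigma_i$. The factor $\eps(r)^{-n}$ in $m_\eps$ is a power of $r$ times a unit. So Lemma~\ref{lem-mellin} shows that $\int_0^\infty r^\lambda\chi(r)B(r)\,dr$ has poles of order at most $n-1$, for $\chi$ of small support. Therefore the expansion of $B=F'-F_1$ has no term with $l\ge n-1$.

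Suppose that the claim fails. Let $\varrho>0$ be the smallest exponent such that some $F\in\mathcal F$ contains a term $r^\varrho\log^lr$ with $l\ge n-1$, and take $l$ maximal for this $F$ and $\varrho$. Then $F'$ contains the term $r^{\varrho-1}\log^lr$. This term does not occur in $B$, and it does not occur in $F_1$ by the minimality of $\varrho$. This contradiction proves the claim.

Next, consider a point of $\tM$ lying on no exceptional face. There $\Phi$ is a local diffeomorphism, and $J$ is generated by a power of $\eps$. Since $P^{2d}\in J$, the ideal $J$ is trivial there. So the point does not lie over $\Sigma$, and $f^\reg$ is smooth near it.

Finally, apply Lemma~\ref{lem-normal} at each boundary point of $\tN$. For an exceptional face take
\[
S_i=\{(0,0)\}\cup\{(j,l):\ j\ge1,\ l\le n-2\},
\]
and for $\tM$ take $S_i=q\N\times\{0\}$. The two remarks after that lemma then give an expression of type $(q,n-2)$.
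\end{proof}

\section{Piecewise smooth vector fields: proof of the main theorems}\label{s-vf}

For $X=\sum f_i\,\partial/\partial x_i$ we have
\begin{equation}\label{eq-X}
\cX=\sum_{i=1}^n(f_i^\reg\circ\Phi)\,V_i,\qquad V_i=\mu\,\Phi^*\frac{\partial}{\partial x_i}.
\end{equation}
It remains to study the vector fields $V_i$, which depend neither on $X$ nor on $m$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
In the chart \eqref{eq-charts}, up to a unit, $\mu=\eps$ if $l<c$ and $\mu=w_1\cdots w_c$ if $l=c$. For $j\le l$, the field $\xi_j\,\partial/\partial\xi_j$ lifts smoothly under this monomial map, and $\xi_j$ divides $\mu$. For $l<j\le c$ we have $\eps\,\partial/\partial\xi_j=\partial/\partial w_j$, and for $j>c$ we have $\partial/\partial\xi_j=\partial/\partial w_j$. So the $V_i$ are smooth, and the theorem follows from Proposition~\ref{prop-nc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
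Let $\Phi$ and $q$ be as in Subsection~\ref{ss-proc}. The Jacobian of $\Phi$ is locally a unit times a monomial in the exceptional coordinates. Hence the fields $\Phi^*\partial/\partial x_i$ have at worst poles along the exceptional faces. For each such face $D$, with defining function $r_D$, let $a_D\ge0$ be the largest order of pole along $D$, and put $\mu=\prod r_D^{a_D}$.

The fields $V_i$ are then smooth. They annihilate $\eps$, which is locally a unit times a product of positive powers of all the boundary coordinates. So they are tangent to every face. Assertion (1) now follows from \eqref{eq-X} and Theorem~\ref{thm-functions}.

Locally, each $V_i$ is a smooth combination of the fields $r_j\partial_{r_j}$ and $\partial_{z_j}$. For an integer $k'\ge1$ we have
\[
r\partial_r=\tfrac1{k'}\,\sigma\partial_\sigma\quad\text{if } r=\sigma^{k'},\qquad\qquad r\partial_r=\sigma^2\partial_\sigma\quad\text{if } r=e^{-1/\sigma}.
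\]
So the $V_i$ remain smooth on every ramification and on $\tN_{\log}$. A function of type $(q,n-2)$ is a smooth function of $z$ and of the quantities $r_j^{1/q}\log^lr_j$, $0\le l\le n-2$. If $r=e^{-1/\sigma}$, such a quantity equals $e^{-1/(q\sigma)}(-\sigma)^{-l}$, which is $C^\infty$ for $\sigma\ge0$. If $r=\sigma^{q(k+1)}$, it is a multiple of $\sigma^{k+1}\log^l\sigma$, which is $C^k$. This proves (2). For $n=2$ there are no logarithms, which proves (3).
\end{proof}

In particular, $\cX$ generates a continuous local flow on $\tN$ which preserves the faces and is smooth on $\tN_{\log}$. Its orbits in $\{\eps>0\}$ are those of $X^\reg$.

\section{Further examples and applications}\label{s-app}

\subsection{When ordinary blowings-up suffice}
We keep the setting and the map $\Phi$ of Theorem~\ref{thmA}.

\begin{Corollary}\label{cor-arc}
For $f\in C^\infty(M,\Sigma)$ and a kernel $m$, the following are equivalent:
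\begin{itemize}
\item[(a)] $f^\reg\circ\Phi$ is smooth on $\tN$.
\item[(b)] Some finite sequence of blowings-up of $N$, with centers in the boundary, makes $f^\reg$ smooth.
\item[(c)] $f^\reg$ is smooth, up to the endpoint, along every analytic arc in $N$.
\end{itemize}
\end{Corollary}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{lem-lift}. If (c) holds, apply Lemma~\ref{lem-normal} to $f^\reg\circ\Phi$ with $S_i=q\N\times\{0\}$ for every face. The remarks after that lemma give (a).
\end{proof}

\begin{Corollary}
Suppose that $\Sigma$ is a finite union of hyperplanes, or that $n=2$ and $\Sigma$ is locally a finite union of nonsingular analytic curves, with arbitrary tangencies. Then the vector field $\cX$ of Theorem~\ref{thmA} is smooth on $\tN$ itself.
\end{Corollary}
\begin{proof}
We show that near each point, $f$ is almost everywhere a finite sum of functions, each piecewise smooth for some normal crossings variety. Condition (c) then follows from Lemma~\ref{lem-flat}, Proposition~\ref{prop-nc} and Lemma~\ref{lem-lift}, and we conclude by \eqref{eq-X}.

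In the first case, each local component of $M\setminus\Sigma$ is a polyhedral cone, which we subdivide into simplicial cones. In the second case, draw finitely many rays from the point, transverse to all the branches, such that consecutive rays make an angle less than $\pi$. Each resulting sector is either a sector bounded by two transverse smooth curves with opening less than $\pi$, or the difference of two such sectors starting at the same ray. Every such sector is a quadrant in suitable coordinates.
\end{proof}

\subsection{The heat equation}
For $m(t)=(4\pi)^{-n/2}e^{-|t|^2/4}$, the function $u(x,\tau)=f^\reg(x,\sqrt\tau)$ solves $\partial_\tau u=\Delta u$ with initial datum $f$. Proposition~\ref{prop-nc} and Theorem~\ref{thm-functions} therefore give the following result. Its first assertion is the one anticipated in \cite{BPS}.

\begin{Corollary}
Let $f\in C^\infty(\R^n,\Sigma)$ have polynomial growth. If $\Sigma$ is a smooth normal crossings variety, then $u(x,\eps^2)$ lifts to a smooth function on the blown-up space of \cite{BPS}. If $n\ge2$ and $\Sigma$ is the zero set of any nonzero analytic function, then over each $U\Subset\R^n$ it lifts to a function of type $(q,n-2)$ on the space $\tN$ of Theorem~\ref{thmA}.
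\end{Corollary}

\begin{thebibliography}{99}\small

\bibitem{At} Atiyah, M.F. (1970). Resolution of singularities and division of distributions, \textit{Comm. Pure Appl. Math.} \textbf{23}, 145--150.

\bibitem{BM88} Bierstone, E. and Milman, P.D. (1988). Semianalytic and subanalytic sets, \textit{Publ. Math. IH\'ES} \textbf{67}, 5--42.

\bibitem{BM08} Bierstone, E. and Milman, P.D. (2008). Functoriality in resolution of singularities, \textit{Publ. Res. Inst. Math. Sci.} \textbf{44}, 609--639.

\bibitem{BC} Buzzi, C.A. and Carvalho, Y.R. (2026). Local bifurcations in a class of piecewise-smooth Filippov systems with a nonregular switching curve via a nonlinear double regularization process, arXiv:2602.04629.

\bibitem{BPS} Buzzi, C.A., Panazzolo, D. and da Silva, P.R. (2026). Piecewise smooth dynamical systems regularized by convolution, arXiv:2601.00697.

\bibitem{CM} Cluckers, R. and Miller, D.J. (2011). Stability under integration of sums of products of real globally subanalytic functions and their logarithms, \textit{Duke Math. J.} \textbf{156}, 311--348.

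\bibitem{CLR} Comte, G., Lion, J.-M. and Rolin, J.-P. (2000). Nature log-analytique du volume des sous-analytiques, \textit{Illinois J. Math.} \textbf{44}, 884--888.

\bibitem{CS} Cunha, M.G.C. and da Silva, P.R. (2026). On Bykov cycles in Filippov systems, arXiv:2611.01971.

\bibitem{F} Filippov, A.F. (1988). \textit{Differential Equations with Discontinuous Righthand Sides}, Kluwer, Dordrecht.

\bibitem{GR} Grauert, H. and Remmert, R. (1958). Bilder und Urbilder analytischer Garben, \textit{Ann. of Math.} \textbf{68}, 393--443.

\bibitem{HMM} Hassell, A., Mazzeo, R. and Melrose, R.B. (1995). Analytic surgery and the accumulation of eigenvalues, \textit{Comm. Anal. Geom.} \textbf{3}, 115--222.

\bibitem{KR} Kaiser, T. and Ruppert, J. (2017). Asymptotics of parameterized exponential integrals given by Brownian motion on globally subanalytic sets, arXiv:1710.07085.

\bibitem{LR} Lion, J.-M. and Rolin, J.-P. (1998). Int\'egration des fonctions sous-analytiques et volumes des sous-ensembles sous-analytiques, \textit{Ann. Inst. Fourier} \textbf{48}, 755--767.

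\bibitem{Me} Melrose, R.B. (1992). Calculus of conormal distributions on manifolds with corners, \textit{Internat. Math. Res. Notices}, no.~3, 51--61.

\bibitem{PS} Panazzolo, D. and da Silva, P.R. (2017). Regularization of discontinuous foliations: blowing up and sliding conditions via Fenichel theory, \textit{J. Differential Equations} \textbf{263}, 8362--8390.

\bibitem{PR} Parusi\'nski, A. and Rond, G. (2012). The Abhyankar--Jung theorem, \textit{J. Algebra} \textbf{365}, 29--41.

\bibitem{ST} Sotomayor, J. and Teixeira, M.A. (1996). Regularization of discontinuous vector fields, \textit{International Conference on Differential Equations}, Lisboa, Equadiff 95, 207--223.

\bibitem{W} W{\l}odarczyk, J. (2009). Resolution of singularities of analytic spaces, \textit{Proceedings of G\"okova Geometry-Topology Conference 2008}, 31--63.

\end{thebibliography}
\end{document}
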